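\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\def\iA{{\cal A}}
\def\iC{{\cal C}}
\def\iD{{\cal D}}
\def\iN{{\cal N}}
\def\iW{{\cal W}}
\def\tr{{\rm tr}}

\begin{document}

\begin{center}
{\Large Complete families of quasi-orthogonal subalgebras\\ in even dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The observables of a quantum system with $N$ levels generate the algebra $M_N$
of complex $N\times N$ matrices, and its $d$-level subsystems are the
subalgebras isomorphic to $M_d$. Subalgebras are always unital
$*$-subalgebras, and orthogonality refers to the Hilbert--Schmidt inner product.
We write $\iA^0$ for the traceless part of $\iA$. Subalgebras $\iA_1$ and
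$\iA_2$ are quasi-orthogonal when $\iA_1^0\perp\iA_2^0$.

A family of pairwise quasi-orthogonal copies of $M_d$ in $M_N$ has at most
$(N^2-1)/(d^2-1)$ members. We call it {\it complete} if equality holds.
The restrictions of a state to the members of a complete family determine the
state, with no redundancy. Such families are non-commutative counterparts of
complete sets of mutually unbiased bases. They are also orthogonal
decompositions in the sense of Ivanov \cite{Iv,KT}.

Ohno \cite{Oh} proved that $M_{p^{kn}}$ contains a complete family of copies of
$M_{p^k}$ for every odd prime $p$. For $p=2$ this can fail: Petz and Kahn
\cite{PK} showed that $M_4$ contains only four pairwise quasi-orthogonal
copies of $M_2$, not five. Ohno, Petz and Sz\'ant\'o \cite{OPS} constructed
$(4^n-1)/3-1$ copies of $M_2$ in $M_{2^n}$ and conjectured that this is the
maximum. Weiner \cite{We} lists the question as open for $n\ge3$.

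We show that the deficiency in $M_4$ disappears in higher dimensions.
\begin{enumerate}
\item[i.] $M_{2^n}$ contains a complete family of copies of $M_2$ if and only
if $n\ne2$ (Theorem \ref{thmA}). So the conjecture of \cite{OPS} is false for
every $n\ge3$.
\item[ii.] $M_{2^{kn}}$ contains a complete family of copies of $M_{2^k}$ for
all $k\ge1$ and $n\ge22$ (Theorem \ref{thmB}). For these $n$, Ohno's theorem
therefore holds for all primes.
\item[iii.] Let $k\ge1$ and let $m$ be odd. For all sufficiently large $n$,
$M_{2^nm}$ contains a complete family of copies of $M_{2^k}$ if and only if
$4^k-1$ divides $4^nm^2-1$ (Theorem \ref{thmC}).
\end{enumerate}
To our knowledge, iii gives the first complete families with $d<N$ in
dimensions that are not prime powers. We do not settle the case $k\ge2$,
$2\le n\le21$ of ii. There we show only that the maximum is the upper bound or
one less. The constant $22$ has not been optimized.

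Section \ref{sect2} contains the basic constructions and the proof of i.
Section \ref{sect3} proves ii, and Section \ref{sect4} proves iii.

\section{Quasi-orthogonal subalgebras in $M_{2^n}$}\label{sect2}

Throughout, $q=2^k$, $F=GF(q^2)$ and $N_{(k,n)}=(q^{2n}-1)/(q^2-1)$. We specialize to
$q=2$ at the end of this section. A {\it symmetry} is a self-adjoint unitary.
In lists of symmetries we do not distinguish $U$ from $-U$.

\begin{definition}{\rm
A subspace of $M_N^0$ is {\it decomposable} if it is an orthogonal direct sum
of spaces $\iA^0$, where $\iA\simeq M_q$ are subalgebras of $M_N$.
A {\it Weyl system} of rank $k$ is a family $E=(U_g)_{g\in F}$ of symmetries
such that $U_0=I$, $U_gU_h\in{\mathbb C}U_{g+h}$, and no $U_g$ with $g\neq0$
commutes with the whole family.}
\end{definition}

The rank is $k$ unless stated otherwise. Up to signs, order and unitary
conjugation, a Weyl system consists of the matrices $\sigma_g\otimes I$, where
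$\sigma_g$ runs over the $k$-fold tensor products of the Pauli matrices
$I,\sigma_1,\sigma_2,\sigma_3$. It is thus an orthogonal basis of a copy of
$M_q$, and every copy has such a basis. A system of rank one amounts to a
{\it triplet}: three symmetries with $A_1A_2=iA_3$.

Let $s$ be a power of $2$, and let $C$ be a vector space over $Z_2$ with $s$
elements. A maximal Abelian subalgebra $\iC\subset M_s$ has an orthogonal basis
of symmetries $(\chi_v)_{v\in C}$ with $\chi_v\chi_w=\chi_{v+w}$. For a Weyl
system $E$ and an additive map $\lambda:F\to C$, the family
$(U_g\otimes\chi_{\lambda(g)})$ is again a Weyl system. We call it the
{\it block} $(E,\lambda)$. Its {\it cells} are the pairs $(U_g,\lambda(g))$
with $g\ne0$, and $\lambda(g)$ is the {\it position} of the cell.

We also use the existence of $s+1$ mutually unbiased bases in ${\mathbb C}^s$
\cite{WF}. It gives an orthogonal decomposition
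\begin{equation}\label{mub}
M_s^0=\iC_1^0\oplus\cdots\oplus\iC_{s+1}^0
\end{equation}
with maximal Abelian subalgebras $\iC_j$.
The next two lemmas adapt constructions from \cite{Oh,OPS}.

\begin{lemma}\label{product}
Let $s\ge q^2$ be a power of $2$.
\begin{enumerate}
\item[(a)] If $\iW$ is decomposable, then so are $\iW\otimes\iC^0$,
$\iW\otimes M_s^0$ and $\iW\otimes M_s$.
\item[(b)] For $j\ge1$, the space $M_{q^j}^0\otimes M_s$ is decomposable. The
decomposition can be chosen to contain $\iA\otimes I$ for any given copy
$\iA\subset M_{q^j}$ of $M_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $\iW=\iA^0$, with Weyl system $E$. Take $C=GF(s)$ and an
additive injection $\iota:F\to C$. The blocks $(E,c\iota)$ with $c\ne0$ contain
each cell $(U_g,v)$ with $g,v\ne0$ exactly once. So they decompose
$\iA^0\otimes\iC^0$. Now use (\ref{mub}) and add $\iA^0\otimes I$.

(b) Apply (a) to $M_q^0$ in each summand of
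\[
M_{q^j}^0\otimes M_s=\bigoplus_{i=0}^{j-1} I\otimes M_q^0\otimes M_{q^is}.
\]
The summand $i=j-1$ contributes $M_q\otimes I$. A unitary of $M_{q^j}$
moves this algebra to $\iA\otimes I$.
\end{proof}

\begin{lemma}\label{almost}
If $\iD\subset M_{q^2}$ is maximal Abelian, then $M_{q^2}\ominus\iD$ is
decomposable. For $n\ge2$, $M_{q^n}$ contains $N_{(k,n)}-1$ pairwise
quasi-orthogonal copies of $M_q$.
\end{lemma}
\begin{proof}
Label the Pauli products in $M_{q^2}$ by $F^2$, so that commutation is governed by
the symplectic form $\tr(xy'+x'y)$. Here $\tr:F\to Z_2$ is the trace.
Fix $\beta\in F$ with $\beta^q\ne\beta$. The subspaces
\[
\{(x,cx+\beta x^q)\,|\,x\in F\}\qquad(c\in F)
\]
partition the vectors with $x\neq0$. On each of them the form equals
$\tr((\beta+\beta^q)x^qx')$, which is non-degenerate. So each gives a Weyl
system. The subspace $x=0$ gives a maximal Abelian subalgebra, which is
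conjugate to $\iD$. For the second assertion, write
\[
M_{q^n}^0=(M_{q^{n-2}}^0\otimes M_{q^2})\oplus(I\otimes M_{q^2}^0)
\]
and apply Lemma \ref{product}(b).
\end{proof}

The missing subalgebra cannot be gained by Pauli products alone. The reason is
a parity count of the kind used in \cite{MN}.

\begin{proposition}
For $n\ge2$, no complete family of copies of $M_q$ in $M_{q^n}$ consists of
algebras spanned by Pauli products.
\end{proposition}
\begin{proof}
Such a family would partition the non-zero vectors of the symplectic space
$Z_2^{2kn}$ into $N_{(k,n)}$ non-degenerate subspaces of dimension $2k$.
Let $Q$ be a quadratic form whose polarization is the symplectic form.
The sum of $(-1)^Q$ over a non-degenerate subspace of dimension $2j$ is
$\pm2^j$. Hence $\pm q^n-1=\sum_i(\epsilon_iq-1)$ with $\epsilon_i=\pm1$.
Since $N_{(k,n)}\equiv1$ mod $q^2$, the integer $\sum_i\epsilon_i$ is
divisible by $q$. But it is a sum of an odd number of signs.
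\end{proof}

For $M_8$ we use the group $G=PSL_3(4)$ instead. We need the following facts
from \cite{Atlas}; for the first, see also \cite[Table I]{BNRT}.
\begin{enumerate}
\item[i.] The covering group $4_1.G$ has a unitary representation of degree $8$
for which the conjugation action $\rho$ of $G$ on $M_8^0$ is irreducible.
\item[ii.] The irreducible characters of $G$ of degree $63$ take the value $-1$
on involutions.
\item[iii.] The stabilizer in $G$ of a point of the projective plane over
$GF(4)$ is $P=T\rtimes A_5$, with $T\simeq Z_2^4$. It has index $21$.
\end{enumerate}

\begin{lemma}\label{eight}
$M_8$ contains $21$ pairwise quasi-orthogonal copies of $M_2$.
\end{lemma}
\begin{proof}
Let $\iA\subset M_8$ be the subalgebra fixed by $T$. It is invariant under $P$,
and $\dim\iA^0=(63-15)/16=3$. Let $g_1,\dots,g_{21}$ represent the cosets of $P$.
The external orthogonal sum of the spaces $\rho(g_i)\iA^0$ carries the
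representation induced from $\iA^0$, and addition is a $G$-map
\[
\Phi:\bigoplus_{i=1}^{21}\rho(g_i)\iA^0\longrightarrow M_8^0 .
\]
The target is irreducible and both sides have dimension $63$, so $\Phi$ is
bijective. By Schur's lemma $\Phi^*\Phi$ is a scalar. Hence the subspaces
$\rho(g_i)\iA^0$ are pairwise orthogonal in $M_8$.

Since the induced representation is irreducible, $P/T\simeq A_5$ acts
irreducibly on $\iA^0$. The algebra $\iA$ has dimension $4$, so it is
${\mathbb C}^4$ or $M_2$. The first case is impossible, because $A_5$ can only
act trivially on four minimal projections.
\end{proof}

\begin{theorem}\label{thmA}
The maximal number of pairwise quasi-orthogonal copies of $M_2$ in $M_{2^n}$
is $(4^n-1)/3$ for $n\ne2$, and $4$ for $n=2$.
\end{theorem}
\begin{proof}
The case $n=1$ is clear, and $n=2$ is \cite{PK}. For $n\ge3$, apply Lemmas
\ref{product}(b) and \ref{eight} to
$M_{2^n}^0=(M_{2^{n-3}}^0\otimes M_8)\oplus(I\otimes M_8^0)$.
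\end{proof}

\section{Quasi-orthogonal subalgebras in $M_{2^{kn}}$}\label{sect3}

We now remove the Abelian remainder $\iD$ of Lemma \ref{almost}. First we
write it as a signed sum of Weyl systems. Then we turn this sum into an
exchange of subalgebras in a larger matrix algebra. The passage from signed to
actual solutions follows the splitting and elimination strategy of design
theory; compare \cite{Ke}.

We work in the free Abelian group on the symmetries of $M_a$, taken up to
sign. Its generators are written $[U]$. Put $[R]=\sum_{U\in R}[U]$ for a set $R$
of symmetries, and $[E]=\sum_{g\ne0}[U_g]$ for a Weyl system.
The first lemma counts a $3\times3$ array in two ways, as in the Mermin--Peres
argument \cite{Me}.

\begin{lemma}\label{five}
Let $(A_1,A_2,A_3)$ be a triplet and $Z$ a symmetry commuting with it. There
are triplets $T_1,\dots,T_5$ such that
\[
[ZA_1]+[A_2]+[A_3]=[T_1]+[T_2]+[T_3]-[T_4]-[T_5].
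\]
\end{lemma}
\begin{proof}
The triplet $(B_1,B_2,B_3)=(A_1,ZA_2,ZA_3)$ commutes with $Z$. Put
$P_\pm=(I\pm Z)/2$ and $B_{ij}=P_+B_i+P_-B_j$, and define
\begin{gather*}
T_1=(ZB_1,B_{23},B_{32}),\quad T_2=(B_{13},ZB_2,B_{31}),\quad
T_3=(B_{12},B_{21},ZB_3),\\
T_4=(B_{12},B_{23},B_{31}),\quad T_5=(B_{13},B_{21},B_{32}).
\end{gather*}
On the range of $P_+$, all five equal $(B_1,B_2,B_3)$. On the range of $P_-$,
the first three arise from it by a transposition and one change of sign, and
the last two by cyclic permutations. So all five are triplets. In the signed
sum every $B_{ij}$ cancels, leaving $[ZB_1]+[ZB_2]+[ZB_3]$.
\end{proof}

\begin{lemma}\label{signed}
There are a maximal Abelian subalgebra $\iD\subset M_{q^2}$, an orthogonal basis
$R$ of $\iD^0$ consisting of symmetries, and Weyl systems $E_j$ in $M_{q^2}$ with
\[
[R]=\sum_{j=1}^{17^k}\epsilon_j[E_j],\qquad\epsilon_j=\pm1 .
\]
\end{lemma}
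\begin{proof}
In $M_4$ let $T_0$ be the triplet $(\sigma_i\otimes I)_{i=1}^3$. For $i=1,2,3$,
apply Lemma \ref{five} to the cyclic shift of $T_0$ that starts with
$\sigma_i\otimes I$, and to $Z=I\otimes\sigma_i$. The three left sides add up to
$\sum_i[\sigma_i\otimes\sigma_i]+2[T_0]$. So $\sum_i[\sigma_i\otimes\sigma_i]$
is a signed sum of $17$ triplets, and the signs add up to $9-6-2=1$. Therefore
\[
[I]+\sum_{i=1}^3[\sigma_i\otimes\sigma_i]=\sum_{j=1}^{17}\epsilon_j([I]+[T_j]).
\]
Take the $k$-th tensor power of this identity, using
$[U]\otimes[V]\mapsto[U\otimes V]$, and cancel $[I]$. A tensor product of $k$
systems of rank one has rank $k$. The algebra $\iD$ is the $k$-th tensor power
of the span of $I$ and the $\sigma_i\otimes\sigma_i$.
\end{proof}

\begin{lemma}\label{trade}
Let $R$ be a set of pairwise orthogonal traceless symmetries in $M_a$. Suppose that
$[R]=\sum_{j=1}^J\epsilon_j[E_j]$, with Weyl systems $E_j$ and $\epsilon_j=\pm1$.
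Then there are a finite vector space $C$ over $Z_2$ and two families
$\iN_+,\iN_-$ of blocks $(E_j,\lambda)$, $\lambda:F\to C$, with these properties.
\begin{enumerate}
\item[(a)] Within each family, no two blocks share a cell.
\item[(b)] No cell of $\iN_-$ has position $0$. The cells of $\iN_+$ are those of
$\iN_-$ together with the cells $(U,0)$, $U\in R$.
\item[(c)] All blocks of $\iN_-$ with a cell at a given position have the same
system $E_j$.
\end{enumerate}
If $J<q^6$, we can take $C=F^9$ in such a way that any two distinct non-zero
positions are linearly independent over $F$.
\end{lemma}
\begin{proof}
Write $E_j=(U^j_g)$. Call $(j,h)$, with $h\in F\setminus\{0\}$, an occurrence of
$U^j_h$ with sign $\epsilon_j$. By hypothesis we can pair occurrences of the same
symmetry with opposite signs, so that exactly one positive occurrence of each
$U\in R$ stays unpaired. The two members of a pair have different indices $j$.
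Let $F'=GF(q^2/2)$ and
\[
C=\bigoplus_jL_j\oplus\bigoplus_\pi Q_\pi ,
\]
where $L_j$ is a copy of $F$, and $Q_\pi$ is a copy of $F'\oplus F'$ for each
pair $\pi$. We construct blocks with signs; $\iN_\pm$ will consist of those with
sign $\pm$.

{\it Splitting.} For each $j$, take the blocks with system $E_j$ and the
following maps into $L_j$:
\begin{align*}
\lambda_h(g)&=hg+g^2\quad(h\in F), &&\text{with sign }\epsilon_j,\\
\lambda'_h(g)&=hg\quad(h\in F,\ h\ne0), &&\text{with sign }-\epsilon_j.
\end{align*}
Each cell $(U^j_g,v)$ with $0\ne v\in L_j$ occurs once with each sign. For
$h\neq0$, the block $(E_j,\lambda_h)$ has exactly one cell at position $0$,
namely $(U^j_h,0)$. There are no other cells at position $0$.

{\it Elimination.} Let $(j,h)$ belong to a pair $\pi$. Choose an additive
bijection $g\mapsto(x,y)$ from $F$ to $F'\oplus Z_2$ that sends $h$ to $(0,1)$.
For $(c,\eta)\in F'\oplus Z_2$ put
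\[
\mu_{c,\eta}(g)=(cx+\eta y,\ c^2x+cy)\in Q_\pi .
\]
This is additive in $g$ and in $(c,\eta)$. Replace the block $(E_j,\lambda_h)$ by
the blocks $(E_j,\lambda_h+\mu_{c,\eta})$ with $(c,\eta)\ne(0,0)$. Give them the
sign $\epsilon_j$ if $\eta=1$, and $-\epsilon_j$ if $\eta=0$.

Let $g\ne0,h$, so that $x\ne0$. The kernel of $(c,\eta)\mapsto\mu_{c,\eta}(g)$ is
$\{(0,0),(y/x,1)\}$. So the old cell $(U^j_g,\lambda_h(g))$ still occurs once with
sign $\epsilon_j$, and each new cell with symmetry $U^j_g$ occurs once with each
sign. The positions of these new cells have non-zero components in both $L_j$
and $Q_\pi$. No other replacement produces such positions.

For $g=h$ we have $\mu_{c,\eta}(h)=(\eta,c)$. So the cell $(U^j_h,0)$ is replaced by
the cells $(U^j_h,(\eta,c))$ with $(\eta,c)\ne(0,0)$, each occurring once. The
other member of $\pi$ produces the same cells with the opposite signs.

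After all replacements, (a) and (b) hold. A position with a non-zero component
in $L_j$ is used only by blocks with system $E_j$. A non-zero position in $Q_\pi$
is used by only one block of $\iN_-$. This proves (c).

{\it Reduction of $C$.} Let $J<q^6$. We define an additive map $\theta:C\to F^9$ on
one summand at a time, first on the $L_j$ and then on the $Q_\pi$, uniformly at
random. Each step brings in at most $q^4$ new positions. There are at most
$Jq^2/2$ pairs, so the total number of positions, including $0$, is at most $Jq^6$.

At each step we require $\theta(v)\ne c\,\theta(v')$ for all $c\in F$, every new
position $v$, and every $v'\ne v$ that is $0$, an earlier position or a new one. Write
$v=u+w$ and $v'=u'+w'$. Here $w\neq0$ and $w'$ lie in the current summand, and
$u,u'$ are $0$ or earlier positions. If $w=w'$ and $c=1$, the requirement is
$\theta(u)\ne\theta(u')$, which holds by the earlier steps. Otherwise
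$\theta(w)-c\,\theta(w')$ is uniformly distributed, and the requirement fails with
probability $q^{-18}$. The total probability of failure at this step is at most
\[
q^4\cdot Jq^6\cdot q^2\cdot q^{-18}<1 .
\]
So a suitable $\theta$ exists. It is injective on positions, so composing all
blocks with $\theta$ preserves (a)--(c).
\end{proof}

By (c), different cells of $\iN_-$ represent orthogonal matrices. Hence $\iN_-$
decomposes a subspace $\iW_-\subset M_a^0\otimes\iC^0$, and $\iN_+$ decomposes
\begin{equation}\label{exchange}
\iW_-\oplus({\rm span}\,R\otimes I).
\end{equation}
It remains to find a decomposition that contains $\iN_-$. We obtain it by
exchanging one partition of a set of cells for another, as Ohno does with the
commutative members of his family in \cite{Oh}.

\begin{theorem}\label{thmB}
For every $k\ge1$ and $n\ge22$, the algebra $M_{2^{kn}}$ contains $N_{(k,n)}$
pairwise quasi-orthogonal subalgebras isomorphic to $M_{2^k}$.
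\end{theorem}
\begin{proof}
Write $M_{q^n}=M_{q^2}\otimes M_b\otimes M_s$, with $b=q^{n-20}\ge q^2$ and
$s=q^{18}$. Put $\iW=M_{q^2}^0\otimes M_b$. Take $\iD$ and $R$ from Lemma
\ref{signed}, and let $\iC=\iC_1$ in (\ref{mub}). Then $M_{q^n}^0$ is the orthogonal
sum of
\[
(M_{q^2}\ominus\iD)\otimes I\otimes I,\quad M_{q^2}\otimes M_b^0\otimes I,\quad
I\otimes M_b\otimes M_s^0,\quad \iW\otimes\iC_j^0\ \ (j\ge2),
\]
and
\begin{equation}\label{rest}
(\iD^0\otimes I\otimes I)\oplus(\iW\otimes\iC^0).
\end{equation}
All summands other than (\ref{rest}) are decomposable by Lemmas \ref{product} and
\ref{almost}.

Since $17^k<q^6$, Lemma \ref{trade} gives families $\iN_\pm$ with $C=F^9$. We
regard the $E_j$ as Weyl systems in $M_{q^2}\otimes I\subset M_{q^2}\otimes M_b$.
For each one-dimensional $F$-subspace $L\subset C$, choose Weyl systems that
decompose $\iW$. The subspace $L$ contains at most one position of $\iN_-$. If it
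contains one, we include the system $E_j$ attached to that position by (c).
This is possible by Lemma \ref{product}(b).

Consider the blocks $(E,g\mapsto gw)$, where $0\ne w\in L$ and $E$ is one of the
systems chosen for $L$. As $L$ varies, they decompose $\iW\otimes\iC^0$. The
block through a cell $(U_g,v)$ has the cells $(U_{cg},cv)$, $c\neq0$. So it
contains at most one cell of $\iN_-$.

Let $(E,\lambda)\in\iN_-$. The $q^2-1$ blocks through its cells have the union
\[
\{(U_{cg},c\lambda(g))\,|\,c,g\in F\setminus\{0\}\}.
\]
This set is also partitioned by the $q^2-1$ blocks $(E,g\mapsto c\lambda(c^{-1}g))$,
$c\ne0$. The one with $c=1$ is $(E,\lambda)$. We make this exchange for every
member of $\iN_-$; the exchanges involve disjoint sets of blocks. The result is a
decomposition of $\iW\otimes\iC^0$ that contains $\iN_-$. By (\ref{exchange}),
replacing $\iN_-$ by $\iN_+$ gives a decomposition of (\ref{rest}).
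\end{proof}

\section{Quasi-orthogonal subalgebras in $M_{2^nm}$}\label{sect4}

To allow an odd factor in the dimension, we apply Lemma \ref{trade} to a basis of
the whole space $M_a^0$. The first two lemmas show that divisibility is the only
obstruction to the required signed sum.

Let $E=(U_g)$ be a Weyl system, $Z$ a traceless symmetry commuting with it, and
$\ell$ a non-zero $Z_2$-linear functional on the index set. We call the system
$(U_gZ^{\ell(g)})$ a {\it twist} of $E$.

\begin{lemma}\label{twist}
Let $2^{j+1}$ divide $a$. Let $\Phi$ be a function on the Weyl systems of rank $j$
in $M_a$, regarded as sets of symmetries. If $\Phi$ is unchanged by twists, then
it is constant.
\end{lemma}
\begin{proof}
Let $E=(\sigma_g\otimes I)$ in $M_{2^j}\otimes M_b$. The unitaries $u$ with
$\Phi(wuEu^*w^*)=\Phi(wEw^*)$ for all unitaries $w$ form a group $\Gamma$. It
contains all unitaries of $I\otimes M_b$.

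Let $X\in M_b$ be a traceless symmetry. Choose a symmetry $Z\in M_b$ that
anticommutes with $X$, and put $P_\pm=(I\pm Z)/2$. For $h\ne0$, conjugation by
$u=I\otimes P_++\sigma_h\otimes P_-$ turns $E$ into a twist, so $u\in\Gamma$.
Moreover $u(I\otimes X)u^*=\sigma_h\otimes X$. Thus $\Gamma$ contains the
one-parameter groups $\exp(it\,\sigma_h\otimes X)$ for all $h$ and $X$.

The matrices $X$ span $M_b^0$, and the commutators
$[\sigma_h\otimes X,\sigma_{h'}\otimes X]$ span $M_{2^j}^0\otimes I$. So the
generators of these groups generate the Lie algebra of $SU(a)$, and
$SU(a)\subset\Gamma$. Since all systems of rank $j$ are conjugate, $\Phi$ is constant.
\end{proof}

The next lemma is a Kochen--Specker type statement. See \cite{VN} for a related
result on two-valued functions on the sphere.

\begin{lemma}\label{constant}
Let $2^{k+1}$ divide $a$. Let $f$ map the traceless symmetries of $M_a$, up to sign,
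into an Abelian group. If $f(E)=\sum_{g\ne0}f(U_g)$ has the same value $c$ for all
Weyl systems of rank $k$, then $f$ is constant.
\end{lemma}
\begin{proof}
Let $k=1$. Lemma \ref{five} gives $f(ZA_1)=f(A_1)$. Suppose that $A$ and $B$ are
commuting symmetries and that $A,B,AB$ are traceless. Then $Z=AB$ commutes with
a triplet containing $A$, so $f(A)=f(B)$.

Now let $A,A'$ be any two traceless symmetries. They split ${\mathbb C}^a$ into
orthogonal invariant subspaces of dimension at most two. Pair the common
eigenvectors that have opposite eigenvalues for both $A$ and $A'$. This gives
$a/2$ invariant planes on which both are traceless. Let $B$ be $1$ on half of
these planes and $-1$ on the others. Then $f(A)=f(B)=f(A')$.

Let $k\ge2$, and let $K=(\sigma_g\otimes I)$ be any system of rank $k-1$, written in
$M_{q/2}\otimes M_b$. Note that $4$ divides $b$. For traceless symmetries
$X\in M_b$, put $f_K(X)=\sum_gf(\sigma_g\otimes X)$, the term $g=0$ included. For
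every triplet in $M_b$,
\[
f(K)+f_K(X_1)+f_K(X_2)+f_K(X_3)=c .
\]
By the case $k=1$, $f_K$ has a constant value $c_K$, and $f(K)=c-3c_K$.

Fix $\ell$, let $K_Z=(\sigma_g\otimes Z^{\ell(g)})$, and put
$\varphi(X)=\sum_{\ell(g)=1}f(\sigma_g\otimes X)$. If $X$ commutes with $Z$ and both
$X$ and $XZ$ are traceless, then $I\otimes X$ commutes with $K$ and $K_Z$. Hence
\[
\delta(Z):=c_{K_Z}-c_K=\varphi(XZ)-\varphi(X).
\]
Such an $X$ exists for every traceless symmetry $Z$. Interchanging $X$ and $XZ$ gives
$2\delta(Z)=0$.

A twist of a triplet multiplies two of its members by $Z$, so it does not change
the sum of $\varphi$. By Lemma \ref{twist} and the case $k=1$, $\varphi$ is constant.
Therefore $\delta=0$ and $f(K_Z)=f(K)$. By Lemma \ref{twist} again, $f(K)$ does not
depend on $K$. Induction on $k$ completes the proof.
\end{proof}

From now on, a {\it basis} means an orthogonal basis of $M_a^0$ consisting of
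symmetries. A {\it cover of degree $t$} is an identity
\[
[E_1]+\cdots+[E_r]=[B_1]+\cdots+[B_t]
\]
with Weyl systems $E_i$ and bases $B_l$. Repetitions are allowed.

\begin{lemma}\label{covers}
Let $a=2q^3b$, where $b$ is the order of a real Hadamard matrix, and suppose that
$q^2-1$ divides $a^2-1$.
\begin{enumerate}
\item[(a)] There is a basis $B$ such that $[B]$ is a signed sum of Weyl systems.
\item[(b)] Every Weyl system $E$ occurs in a cover one of whose bases contains all
non-identity members of $E$.
\item[(c)] There is a cover of odd degree.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We first construct an orthogonal basis of symmetries of $M_{2b}$. For the
diagonal, use the rows of a Hadamard matrix of order $2b$ whose first row is
$(1,\dots,1)$. Next, partition the edges of the complete graph on $2b$ points into
perfect matchings. For each matching $\{x_j,y_j\}_{j=1}^b$ and each row
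$(\epsilon_j)$ of a Hadamard matrix of order $b$, take
\[
\sum_j\epsilon_j(e_{x_jy_j}+e_{y_jx_j})\qquad\text{and}\qquad
i\sum_j\epsilon_j(e_{x_jy_j}-e_{y_jx_j}),
\]
where $e_{xy}$ are the matrix units. Tensor this basis with the Pauli products of
$M_{q^3}$ and omit $I$. Call the result $B$.

Consider the free Abelian group on the traceless symmetries, modulo all $[E]$.
By Lemma \ref{constant}, all generators have the same class $\alpha$ in it.
Then $(q^2-1)\alpha=0$, so the class of $[B]$ is $(a^2-1)\alpha=0$.

(b) Let $\Gamma$ be the finite group of monomial matrices with non-zero entries in
$\{\pm1,\pm i\}$. By conjugation, it acts transitively on the traceless diagonal
symmetries, and also on the symmetries in $\Gamma$ with zero diagonal. So
$\overline{[U]}=\sum_{\gamma\in\Gamma}[\gamma U\gamma^*]$ has one value $S_1$ on
the first kind and one value $S_2$ on the second. Every member of $B$ is of one
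of these kinds.

The set $B\cup\{I\}$ contains the Weyl system $E'=(\sigma_g\otimes I)$. It also
contains $E''=(\sigma_g\otimes\sigma_1^{g_1}\otimes\cdots\otimes
\sigma_1^{g_{2k}}\otimes I)$, where $g_1,\dots,g_{2k}$ are the coordinates of $g$
over $Z_2$. Counting diagonal members gives
\[
\overline{[B]}=(a-1)(S_1+aS_2),\quad\overline{[E']}=(q-1)(S_1+qS_2),\quad
\overline{[E'']}=(q^2-1)S_2 .
\]
Hence
\[
(a-1)\left((q+1)\overline{[E']}+(a-q)\overline{[E'']}\right)=(q^2-1)\overline{[B]}.
\]
This is a cover as required for $E'$. Conjugating it gives one for $E$.

(c) Start from the identity in (a). For each negative term $-[E]$, add twice the
cover for $E$ from (b). The negative terms cancel, and the degree is odd.
\end{proof}

We now use Wilson's cyclotomic method \cite{Wi}, together with the following
consequence of Weil's bound on character sums \cite{BP}.
Given $t$ and $r$, let $s\equiv1$ mod $t$ be a sufficiently large prime power.
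Let $\xi$ generate $GF(s)^\times$, and let $H$ be the subgroup of index $t$. Then
for any distinct $y_1,\dots,y_r\in GF(s)$ and any $l_1,\dots,l_r\in Z_t$, there is
an $x$ with $x+y_i\in\xi^{l_i}H$ for all $i$.

\begin{lemma}\label{absorb}
For $a$ as in Lemma \ref{covers}, there is a power $s$ of $q$ such that
$M_a^0\otimes M_s$ is decomposable.
\end{lemma}
\begin{proof}
Apply Lemma \ref{trade} with $R=B$ to obtain $C$ and $\iN_\pm$. Take a cover of odd
degree. For each block of $\iN_-$, add twice the cover of Lemma \ref{covers}(b)
for its system. Do the same for the system attached to each position of $\iN_-$.
We obtain a cover of odd degree $t$, with bases $B_l$ $(l\in Z_t)$, such that:
\begin{itemize}
\item its left side has a separate term for each block of $\iN_-$;
\item the positions $v$ of $\iN_-$ have distinct labels $l(v)\in Z_t$, and
$U\in B_{l(v)}$ for every cell $(U,v)$ of $\iN_-$.
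\end{itemize}

The cover identity lets us match the symmetries on its left side, counted with
multiplicity, with the pairs $(U,l)$, $U\in B_l$. The map
$(U,v)\mapsto(U,l(v))$ is injective on the cells of $\iN_-$. So we can choose the
matching to extend it.

For each remaining term $E=(U_g)$ on the left, add a new summand $F$ to $C$ and
let $\lambda$ be its inclusion. Define $l(\lambda(g))$ to be the label matched
with this occurrence of $U_g$. Together with $\iN_-$, these blocks $(E,\lambda)$
form a family $\iN$. Its cells correspond bijectively to the pairs $(U,l)$ under
$(U,v)\mapsto(U,l(v))$. Extend $l$ arbitrarily to $C\setminus\{0\}$.

Since $t$ is odd, there are arbitrarily large powers $s$ of $q$ with
$s\equiv1$ mod $t$. For such a large $s$, there is an additive map
$\theta:C\to GF(s)$ with $\theta(v)\in\xi^{l(v)}H$ for all $v\ne0$. Indeed, suppose
that $\theta$ is defined on a subspace $C'$, where it is then injective, and let
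$e\notin C'$. The statement before the lemma gives a value $x=\theta(e)$ with
$x+\theta(u)\in\xi^{l(e+u)}H$ for all $u\in C'$.

The blocks $(E,\eta\,\theta\lambda)$, with $(E,\lambda)\in\iN$ and $\eta\in H$,
contain each cell $(U,y)$ with $U\in B_l$ and $y\in\xi^lH$ exactly once, and no
other cells. So they decompose $M_a^0\otimes\iC^0$, for any maximal Abelian
$\iC\subset M_s$. Those with $\eta=1$ include the image of $\iN_-$ under $\theta$.
Since $\theta$ is injective, we may replace it by the image of $\iN_+$. By
(\ref{exchange}), this decomposes $M_a^0\otimes\iC$. Finally, (\ref{mub}) gives
\[
M_a^0\otimes M_s=(M_a^0\otimes\iC_1)\oplus\bigoplus_{j\ge2}M_a^0\otimes\iC_j^0 .
\qedhere
\]
\end{proof}

\begin{theorem}\label{thmC}
Let $k\ge1$ and let $m$ be odd. There is an $n_0=n_0(k,m)$ such that, for $n\ge n_0$,
the algebra $M_{2^nm}$ contains a complete family of copies of $M_{2^k}$ if and
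only if $4^k-1$ divides $4^nm^2-1$.
\end{theorem}
\begin{proof}
Necessity follows by counting dimensions. Suppose that the divisibility
condition holds for some $n$. Since $4$ has order $k$ modulo $4^k-1$, it holds
exactly on one residue class of $n$ modulo $k$.

By Seberry's theorem \cite{Se}, a Hadamard matrix of order $2^jm$ exists for all
large $j$. So we can choose $a=2q^3\cdot2^jm$ as in Lemma \ref{covers}, and then $s$
as in Lemma \ref{absorb}. For $r\ge22$, both summands of
\[
M_{asq^r}^0=(M_a^0\otimes M_s\otimes M_{q^r})\oplus(I\otimes M_{sq^r}^0)
\]
are decomposable, by Lemma \ref{product}(a) and Theorem \ref{thmB}. The numbers
$asq^r$ include all sufficiently large $2^nm$ that satisfy the condition.
\end{proof}

\begin{example}{\rm
If $m$ is prime to $6$ and $n$ is large, then $M_{2^nm}$ is spanned by
$(4^nm^2-1)/3$ pairwise quasi-orthogonal copies of $M_2$. In particular, this holds
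in dimension $5\cdot2^n$ for all large $n$.}
\end{example}

\end{document}
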